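\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Rnkv}{\mathcal M(n,\kappa,v)}
\newcommand{\Lnkv}{\mathcal M_\infty(n,\kappa,v)}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{A short proof of Lipschitz-Volume rigidity for Ricci limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that a volume preserving 1-Lipschitz map between non-collapsed Ricci limit spaces is an isometry. A pigeonhole argument, repeated along a geodesic, shows that the map sends balls onto balls, and the theorem follows at once.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\Rnkv$ for the class of complete connected Riemannian $n$-manifolds without boundary in which $\operatorname{Ric}\ge-(n-1)\kappa$ and every unit ball has volume at least $v>0$. Their pointed Gromov-Hausdorff limits form a class $\Lnkv$ of proper geodesic spaces. Each space carries its $n$-dimensional Hausdorff measure, written $\vol$ and normalized to be Lebesgue measure on $\mathbb R^n$. The purpose of this note is to give a simple proof of the following theorem.

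\begin{thmA}[LV-rigidity]
Let $f\colon X\to Y$ be a 1-Lipschitz map between spaces in $\Lnkv$. Assume that $\vol X=\vol f(X)<\infty$ or, more generally, that
\begin{equation}\label{vp}
  \vol f(U)=\vol U\quad\text{for every open set } U\subset X. \tag{$*$}
\end{equation}
Then $f$ is onto and preserves distances. In particular, it is an isometry between $X$ and $f(X)$ with their intrinsic metrics.
\end{thmA}

The rigidity statement is due to Li and Wang \cite[Theorem A]{LW}. Finiteness of the volume is implicit there, and it is needed, as the map $x\mapsto x/2$ of $\mathbb R^n$ shows. That $f$ is automatically onto, and that a local hypothesis suffices in infinite volume, was shown by Z.~Li, Pasqualetto and Qian \cite{LPQ}. Both refinements come out of our argument with no extra step.

For closed manifolds the theorem is classical \cite{BCG,BI}. An earlier case with a singular domain appears in \cite{BBCG}, and Alexandrov spaces are treated in \cite{Li15}; see \cite{Li19} for a survey. Li and Wang first show, by the rigidity of almost maximal volume, that $f$ sends almost regular points to almost regular points. They prove that $f$ is injective at such points and estimate its inverse through the volume of a union of two almost Euclidean balls. A dimension comparison then gives global injectivity and the preservation of lengths. The theorem was extended to non-collapsed RCD spaces without boundary in \cite{CDNPSW}, and to those with boundary in \cite{LPQ}. The proof in \cite{LPQ} uses rectifiability, the area formula and tangent maps, together with the dimension comparison.

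We do not construct a local inverse, and we need no separate proof of injectivity. Suppose that $B_r(x)$ has almost maximal volume. Then its image almost fills $B_r(f(x))$, so it meets every ball in $B_r(f(x))$ that is not too small (Lemma \ref{step}). Repeating this observation, we follow a geodesic of $Y$ by the image of a chain of points in $X$ of almost the same length. Hence $f$ maps each ball onto a ball of the same radius (Lemma \ref{onto}), and a volume preserving map with this property cannot shorten any distance. Besides Bishop-Gromov comparison, we quote only volume convergence and the codimension bound for the singular set, both of which are also used in \cite{LW}. The argument makes no appeal to almost maximal volume rigidity, to Reifenberg's theorem or to differentiation, and it never considers the regular set of $Y$.

Some of the ingredients are borrowed. Comparing volumes of small balls and choosing geodesics that miss the image of the singular set are ideas already present in \cite{Li15,LW}. Lemma \ref{avoid}, which supplies these geodesics, goes back to Cheeger and Colding \cite[Theorem 3.9]{CC00}; see also \cite{Li19}. We prove it in full, by the computation behind their segment inequality \cite{CC96}. Lifting a curve in small steps is a standard device for submetries (see, for example, \cite{LD}). Here the lifts are only approximate, and they serve to prove that $f$ is a submetry.

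\bigskip

{\bf Conventions and notations}
\begin{itemize}
  \item $|ab|$: the distance from $a$ to $b$; $[ab]$: a minimizing geodesic between them.
  \item $B_r(x)$, $\bar B_r(x)$: the open and the closed ball of radius $r$ about $x$.
  \item $V(r)$: the volume of an $r$-ball in hyperbolic $n$-space.
  \item $\cH^{n-1}$: the $(n-1)$-dimensional Hausdorff measure.
\end{itemize}

\section{Lipschitz-Volume rigidity theorem}

After enlarging $\kappa$ and rescaling, which changes $v$, we may take $\kappa=1$. We use two standard facts about a space $Z\in\Lnkv$.

\begin{enumerate}
\item[(I)] For each $z\in Z$ the ratio $\vol B_r(z)/V(r)$ is non-increasing in $r$. There are constants $c,C>0$, depending only on $n$ and $v$, such that
\begin{equation}\label{balls}
  c\,r^n\le \vol B_r(z)\le V(r)\le C r^n\qquad\text{for } 0<r\le 1.
\end{equation}
\item[(II)] For $\cH^{n-1}$-almost every $z\in Z$, this ratio tends to $1$ as $r\to0$.
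\end{enumerate}

On manifolds, (I) is Bishop-Gromov comparison. It passes to limits because volumes of balls converge under non-collapsed convergence (\cite{Col97}, \cite[Theorem 5.9]{CC97}). By the same convergence theorem, the ratio tends to $1$ at each point whose tangent cones are all $\mathbb R^n$. The remaining points form a set of Hausdorff dimension at most $n-2$ \cite[Theorem 6.2]{CC97}, empty if $n=1$. This gives (II).

Our first lemma does not involve the map $f$.

\begin{lem}\label{avoid}
Let $Y\in\Lnkv$, let $E\subset Y$ be compact with $\cH^{n-1}(E)=0$, and let $p\in Y\setminus E$. Then the points joined to $p$ by a minimizing geodesic disjoint from $E$ are dense in $Y$.
\end{lem}

\begin{proof}
Fix $q\in Y$ and $0<\rho\le1$. Choose $0<\delta<1/2$ with $B_{4\delta}(p)\cap E=\varnothing$, and put $D=|pq|+2$ and $\Lambda=(\sinh D/\sinh\delta)^{n-1}$. Cover $E$ by finitely many balls $B_{r_j}(z_j)$ with
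\[
  z_j\in E,\qquad r_j<\delta,\qquad 2^nC\Lambda D\sum_j r_j^{n-1}<c\rho^n.
\]
Take manifolds $M_i\in\Rnkv$ converging to $Y$, and points $p_i,q_i,z_{ij}\in M_i$ converging to $p,q,z_j$. For large $i$ we have $B_\rho(q_i)\subset B_D(p_i)$, and the function
\[
  g_i=\sum_j r_j^{-1}\,\mathbf 1_{B_{2r_j}(z_{ij})}
\]
vanishes on $B_\delta(p_i)$.

Let $J(t,\xi)\,dt\,d\xi$ be the volume element in polar coordinates about $p_i$, with $J=0$ beyond the cut locus. By Bishop's comparison, $J(t,\xi)/\sinh^{n-1}t$ is non-increasing in $t$. So $J(t,\xi)\le\Lambda J(s,\xi)$ for $\delta\le s\le t\le D$. With \eqref{balls}, this gives
\begin{align*}
  \int_{B_D(p_i)}\Big(\int_{[p_iy]}g_i\Big)\,dy
  &=\int_{\mathbb S^{n-1}}\int_0^D\!\!\int_0^t g_i(\exp_{p_i}s\xi)\,J(t,\xi)\,ds\,dt\,d\xi\\
  &\le \Lambda D\int_{M_i}g_i
  \le 2^nC\Lambda D\sum_j r_j^{n-1}<\vol B_\rho(q_i).
\end{align*}
Hence $\int_{[p_iy_i]}g_i<1$ for some $y_i\in B_\rho(q_i)$. The geodesic $[p_iy_i]$ misses each $B_{r_j}(z_{ij})$, since to reach that ball it would have to travel a length at least $r_j$ inside $B_{2r_j}(z_{ij})$. A subsequence of these geodesics converges to a minimizing geodesic from $p$ to a point of $\bar B_\rho(q)$. The limit misses all the open balls $B_{r_j}(z_j)$, so it misses $E$.
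\end{proof}

From now on $f\colon X\to Y$ is as in Theorem A. Note that $\vol X=\vol f(X)<\infty$ does imply \eqref{vp}. Indeed, a 1-Lipschitz map does not increase Hausdorff measure, so
\[
  \vol X=\vol f(X)\le\vol f(U)+\vol f(X\setminus U)\le\vol U+\vol(X\setminus U)=\vol X,
\]
and equality holds term by term. Images of open sets are $\sigma$-compact, hence measurable.

The next lemma is the only local estimate that we need.

\begin{lem}\label{step}
Let $0<\eta<1$, $0<r\le1$ and $\epsilon=c\eta^n/C$. Suppose that $x\in X$ and $y\in Y$ satisfy
\[
  \vol B_r(x)>(1-\epsilon)V(r)\qquad\text{and}\qquad |f(x)y|\le(1-\eta)r.
\]
Then there is $x'\in B_r(x)$ with $|f(x')y|<\eta r$.
\end{lem}

\begin{proof}
The sets $f(B_r(x))$ and $B_{\eta r}(y)$ both lie in $B_r(f(x))$, which has volume at most $V(r)$. By \eqref{vp} and \eqref{balls}, their volumes add up to more than $(1-\epsilon)V(r)+c\eta^nr^n\ge V(r)$. So they intersect.
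\end{proof}

We now apply Lemma \ref{step} repeatedly along a geodesic. Each step aims at a point of the geodesic itself, so the errors in $Y$ do not accumulate.

\begin{lem}\label{onto}
$f(B_t(a))=B_t(f(a))$ for all $a\in X$ and $t>0$.
\end{lem}

\begin{proof}
The inclusion $\subset$ holds because $f$ is 1-Lipschitz. Conversely, let $|f(a)q|<t$. Since $t$ can be decreased slightly, it is enough to show that $q\in f(K)$, where $K=\bar B_t(a)$. Let $0<\eta<1/2$ be any number so small that
\begin{equation}\label{room}
  \eta+\frac{|f(a)q|+2\eta}{1-2\eta}<t.
\end{equation}
As $f(K)$ is compact, it suffices to find a point of $f(K)$ within $2\eta$ of $q$.

\emph{Choice of a geodesic.} Put $\epsilon=c\eta^n/C$ and
\[
  F_r=\{x\in K:\ \vol B_r(x)\le(1-\epsilon)V(r)\},\qquad F=\bigcap_{r>0}F_r.
\]
These sets are compact, because $x\mapsto\vol B_r(x)$ is lower semicontinuous by Fatou's lemma. By (I), $F_r$ shrinks as $r$ decreases. By (II), $\cH^{n-1}(F)=0$, and so $\cH^{n-1}(f(F))=0$. Since $f(B_\eta(a))$ has positive volume, there is $x_0\in B_\eta(a)$ with $f(x_0)\notin f(F)$. Lemma \ref{avoid} gives a unit speed minimizing geodesic $\gamma\colon[0,\ell]\to Y$, disjoint from $f(F)$, that joins $f(x_0)$ to a point of $B_\eta(q)\setminus\{f(x_0)\}$. Thus $0<\ell<|f(a)q|+2\eta$.

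\emph{Choice of a step size.} The compact sets $\{x\in F_r:\operatorname{dist}(f(x),\gamma)\le r\}$ are nested. Their intersection is empty, because $\gamma$ misses $f(F)$. So for all small $r>0$,
\begin{equation}\label{good}
  \operatorname{dist}(f(x),\gamma)\le r\quad\Longrightarrow\quad x\notin F_r.
\end{equation}
Take an integer $N$ so large that $r=\ell/((1-2\eta)N)$ is at most $1$ and satisfies \eqref{good}. Put $y_k=\gamma(k\ell/N)$, so that $|y_ky_{k+1}|=(1-2\eta)r$.

\emph{The chain.} We claim that for $k=0,\dots,N$ there is $x_k\in K$ with
\[
  |x_0x_k|\le kr\qquad\text{and}\qquad|f(x_k)y_k|<\eta r.
\]
The point $x_0$ qualifies. Given $x_k$ with $k<N$, we have $x_k\in K\setminus F_r$ by \eqref{good}, and
\[
  |f(x_k)y_{k+1}|<\eta r+(1-2\eta)r=(1-\eta)r.
\]
Lemma \ref{step} provides $x_{k+1}\in B_r(x_k)$ with $|f(x_{k+1})y_{k+1}|<\eta r$. This point lies in $K$, since $|ax_{k+1}|\le\eta+Nr<t$ by \eqref{room}. The claim follows, and $|f(x_N)q|<\eta r+\eta\le2\eta$.
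\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Letting $t\to\infty$ in Lemma \ref{onto} shows that $f$ is onto. Suppose that $|f(a)f(b)|<t<|ab|$ for some $a,b\in X$ and some $t$. For small $\rho>0$ the ball $B_\rho(b)$ is disjoint from $B_t(a)$, while
\[
  f(B_\rho(b))\subset B_t(f(a))=f(B_t(a)).
\]
The open sets $B_t(a)$ and $B_t(a)\cup B_\rho(b)$ then have the same image but different volumes, contrary to \eqref{vp}. So $f$ preserves distances. Finally, $X$ and $f(X)=Y$ are geodesic spaces, so their given metrics are their intrinsic metrics.
\end{proof}

\end{document}
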